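\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sC}{\mathsf{C}}
\DeclareMathOperator*{\Res}{Res}
\allowdisplaybreaks

\begin{document}

\title{At least one of $\zeta_q(5),\zeta_q(7),\dots,\zeta_q(15)$ is irrational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1/q$ be an integer other than $0,\pm1$, and let $\zeta_q(s)=\sum_{n\geq1}n^{s-1}q^n/(1-q^n)$. We show that for every odd $k\geq1$ there is an odd $s$ with $k<s<16k/3$ such that $\zeta_q(s)$ is irrational. This is a $q$-analogue of theorems of Rivoal and Zudilin on odd zeta values. We also show that $\zeta_q(3),\zeta_q(5),\dots,\zeta_q(s)$ generate a field of degree greater than $\pi^2s/42$, and that together with $1$ they span a rational vector space of dimension at least $3$ for $s=17$ and at least $4$ for $s=49$. The results of Krattenthaler--Rivoal--Zudilin and Jouhet--Mosaki give a degree of order $\sqrt s$, and require $s=39$ and $s=85$.
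\end{abstract}
\maketitle

\section{Introduction and Motivation}

The $q$-zeta values are the Lambert series
\[
\zeta_q(s)=\sum_{n\geq1}\frac{n^{s-1}q^n}{1-q^n}=\sum_{n\geq1}\sigma_{s-1}(n)q^n,\qquad |q|<1,\quad s=1,2,\dots.
\]
Their arithmetic depends on the parity of $s$, as it does for the Riemann zeta function. For even $s$ they are essentially Eisenstein series, and Nesterenko's theorem \cite{Nes} shows that they are transcendental at algebraic $q\neq0$. For odd $s$ modularity is lost. Zudilin \cite{Zud-q} raised the problem of proving irrationality and linear independence results when
\begin{equation}\label{eqn:base}
q=1/p,\qquad p\in\ZZ\setminus\{0,\pm1\}.
\end{equation}
The irrationality of $\zeta_q(1)$ goes back to Erd\H{o}s \cite{Erd} for positive $p$. For higher odd weights, put
\[
d_q(s)=\dim_\QQ\bigl(\QQ+\QQ\zeta_q(3)+\QQ\zeta_q(5)+\cdots+\QQ\zeta_q(s)\bigr).
\]
Krattenthaler, Rivoal and Zudilin \cite{KRZ} proved $d_q(s)\geq(0.3358\ldots+o(1))\sqrt s$ by means of well-poised basic hypergeometric series. Their bound and its refinement by Jouhet and Mosaki \cite{JM} give
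\begin{equation}\label{eqn:old}
d_q(9)\geq2,\qquad d_q(39)\geq3,\qquad d_q(85)\geq4.
\end{equation}
These are the best explicit bounds that we know of in the literature.

For the Riemann zeta function one can also find irrational values in windows that do not start at $\zeta(3)$. Rivoal \cite{Riv} found one among $\zeta(5),\zeta(7),\dots,\zeta(21)$. Zudilin shortened this list to four numbers \cite{Zud-4}, and found one among $\zeta(k+2),\zeta(k+4),\dots,\zeta(8k-1)$ for every odd $k$ \cite{Zud-izv}. For $q$-zeta values, \eqref{eqn:old} gives only the list $\zeta_q(5),\dots,\zeta_q(39)$, and the dimension bound gives windows that start at $k$ and have length of order $k^2$.

We prove $q$-analogues of the theorems of Rivoal and Zudilin. Assuming \eqref{eqn:base}, we show that
\[
\textit{at least one of }\ \zeta_q(5),\ \zeta_q(7),\ \zeta_q(9),\ \zeta_q(11),\ \zeta_q(13),\ \zeta_q(15)\ \textit{ is irrational},
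\]
and more generally that, for odd $k$, some odd weight in the interval $(k,16k/3)$ gives an irrational value (Theorem \ref{thm:window}). The same argument yields the linear lower bound
\[
[\QQ(\zeta_q(3),\zeta_q(5),\dots,\zeta_q(s)):\QQ]>\frac{\pi^2}{42}\,s
\]
(Theorem \ref{thm:degree}), and replaces \eqref{eqn:old} by
\[
d_q(5)\geq2,\qquad d_q(17)\geq3,\qquad d_q(49)\geq4
\]
(Theorem \ref{thm:dim}). We do not prove the irrationality of any individual value, such as $\zeta_q(5)$.

We work with block Hankel determinants whose entries are well-poised series with poles of high order. The series are of the kind used in \cite{KRZ,JM}, and differentiating the summand to remove small weights is the device of \cite{Riv,Zud-izv}. Hankel determinants were applied to the arithmetic of $q$-series by B\'ezivin \cite{Bez}, by Krattenthaler, Rochev, V\"a\"an\"anen and Zudilin \cite{KRVZ}, who also exploited cyclotomic factors, and by Zudilin \cite{Zud-log}. For ordinary zeta values they are the tool in Fauzan's recent work on $\zeta(5)$, which is described in \cite{Lai}. The subsequent papers \cite{FLSZ,Win}, on the number of irrational odd zeta values and on windows of them, are the closest to ours in method. Our non-vanishing argument is a $q$-difference version of Shidlovsky's lemma; see \cite{Ber} for general results of this type. None of the results just mentioned is needed in the proofs.

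Section \ref{sec:prelim} collects some elementary facts. In Section \ref{sec:series} we introduce the series and write them as finite sums of residues. In Section \ref{sec:det} we form the determinants and prove that they do not vanish. Section \ref{sec:est} derives three estimates from a single multiple integral. The theorems are proved in Section \ref{sec:main}, which ends with a comment on the limits of the construction.

\section{Preliminary identities and inequalities}\label{sec:prelim}

Let $\theta=x\frac{d}{dx}$, and for $s\geq1$ put
\[
\psi_s(x)=\theta^{s-1}\frac{x}{1-x}\in(1-x)^{-s}\ZZ[x].
\]
We have $\psi_s(0)=0$ for all $s$, $\psi_1(\infty)=-1$, and $\psi_s(\infty)=0$ for $s\geq2$. Moreover,
\begin{equation}\label{eqn:psi}
\zeta_q(s)=\sum_{m\geq1}\psi_s(q^m),\qquad \psi_s(e^u)=\frac{(-1)^s(s-1)!}{u^s}+O(1)\quad(u\to0).
\end{equation}
Hence, if $g$ is holomorphic at $0$,
\begin{equation}\label{eqn:res}
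\Res_{u=0}\psi_s(e^u)g(u)\,du=(-1)^sg^{(s-1)}(0).
\end{equation}

We use the following block form of Andr\'eief's identity. Let $M=\delta h$, and split $\{1,\dots,M\}$ into blocks $I_1,\dots,I_\delta$ of size $h$. Let $\cB$ be a set of $M$ non-negative integers, $z$ a function, and $\mu_1,\dots,\mu_\delta$ complex measures for which the integrals on the left below converge absolutely. With rows indexed by $1\leq i\leq\delta$, $0\leq l<h$, and columns by $b\in\cB$, we have
\begin{equation}\label{eqn:andreief}
\det\Bigl(\int z^{l+b}\,d\mu_i\Bigr)=\frac{\pm1}{h!^\delta}\int\det\bigl(z(x_a)^b\bigr)_{a,b}\,
\prod_{i=1}^\delta\Bigl(\prod_{\substack{a<a'\\ a,a'\in I_i}}\bigl(z(x_a)-z(x_{a'})\bigr)\prod_{a\in I_i}d\mu_i(x_a)\Bigr).
\end{equation}
To see this, give each row its own integration variable, and average over the permutations of each block.

For $y\in\RR^\delta$ and $\alpha\in\RR$, write $|y|=y_1+\cdots+y_\delta$ and
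\begin{equation}\label{eqn:f}
f(y;\alpha)=\binom{|y|}{2}+\sum_{i=1}^\delta\binom{y_i}{2}+|y|-\alpha|y|
=\frac12|y|^2+\frac12\sum_{i=1}^\delta y_i^2-\alpha|y|.
\end{equation}

\begin{lem}\label{lem:quad}
Put $\beta=\delta/(2\delta+2)$. For all real $\ell$,
\begin{equation}\label{eqn:quad1}
f(y;\alpha)-\ell y_1\geq-\beta\alpha^2-\frac{2\ell\alpha+\delta\ell^2}{2(\delta+1)}.
\end{equation}
If $y_1=0$, then
\begin{equation}\label{eqn:quad2}
f(y;\alpha)\geq-\frac{\delta-1}{2\delta}\,\alpha^2.
\end{equation}
\end{lem}
\begin{proof}
Let $\mathbf 1=(1,\dots,1)^T$. The Hessian of $f$ is the positive definite matrix $I+\mathbf 1\mathbf 1^T$, whose inverse is $I-\mathbf 1\mathbf 1^T/(\delta+1)$. The minimum of the left side of \eqref{eqn:quad1} is therefore
\[
-\frac12\Bigl(\delta\alpha^2+2\ell\alpha+\ell^2-\frac{(\delta\alpha+\ell)^2}{\delta+1}\Bigr),
\]
which equals the right side. For \eqref{eqn:quad2}, take $\ell=0$ and use $\delta-1$ variables.
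\end{proof}

Finally, let $\Phi_d$ be the $d$-th cyclotomic polynomial, of degree $\varphi(d)$. Since $\pm\Phi_d(q)$ is a product of factors $(1-q^i)^{\pm1}$ with distinct $i$,
\begin{equation}\label{eqn:cyc}
|\Phi_d(q)|\leq\prod_{i\geq1}(1-2^{-i})^{-1}<4\qquad(|q|\leq1/2).
\end{equation}
Mertens' estimate and partial summation give
\begin{equation}\label{eqn:mertens}
\sum_{d\leq N}\varphi(d)\sim\frac{3}{\pi^2}N^2,\qquad
\sum_{N<d\leq2N}\varphi(d)(2N-d+1)\sim\frac{4}{\pi^2}N^3.
\end{equation}

\section{Well-poised series with higher order poles}\label{sec:series}

Fix an odd integer $k\geq1$ and an integer $A\geq3$, and let $N$ be large. Unless a value is specified, $q$ is now a complex variable with $q\neq0$ and $q^i\neq1$ for $1\leq i\leq2N$. Put
\[
z=z(x)=x+x^{-1},\qquad W(z)=\prod_{i=1}^N\bigl(z-z(q^i)\bigr)^{-A},\qquad J=\{\pm1,\dots,\pm N\}.
\]
Because
\begin{equation}\label{eqn:factor}
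z(x)-z(q^i)=x^{-1}(x-q^i)(x-q^{-i}),
\end{equation}
the function $W(z(x))$ has a pole of order $A$ at $x=q^j$ for each $j\in J$.

\begin{defi}
For $|q|<1$ and a polynomial $Q$ of degree at most $AN-2$, let
\[
S(Q)=\sum_{m>N}\Res_{x=q^m}\psi_k(q^m/x)\,Q(z)W(z)\,dz.
\]
For $-N\leq j\leq N$, let
\[
\Psi_j(x)=\frac12\sum_{m=j+1}^{N}\psi_k(q^m/x)+\frac12\sum_{m=-N}^{j-1}\psi_k(x/q^m).
\]
For $\lambda\in\CC$, an even polynomial $g$ and any polynomial $Q$, let
\[
\cL_{\lambda,g}(Q)=\sum_{j\in J}\Res_{x=q^j}\Bigl(\lambda\Psi_j(x)+g\bigl(\log(x/q^j)\bigr)\Bigr)Q(z)W(z)\,dz,
\]
with the principal branch of the logarithm. We call the expression in large parentheses the \emph{kernel} of $\cL_{\lambda,g}$ at $q^j$.
\end{defi}

The function $\Psi_j$ is holomorphic at $q^j$. Its poles have order $k$ and lie at the points $q^m$ with $|m|\leq N$ and $m\neq j$. Reindexing the sums shows that
\begin{equation}\label{eqn:shift}
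\Psi_{-j}(1/x)=\Psi_j(x),\qquad \Psi_{j+1}(qx)=\Psi_j(x)+\rho(x)\quad(-N\leq j<N),
\end{equation}
where $\rho(x)=\frac12\psi_k(q^{N+1}x)-\frac12\psi_k(q^N/x)$.

\begin{prop}\label{prop:series}
For $|q|<1$ and $\deg Q\leq AN-2$ we have $S(Q)=\cL_{1,Z}(Q)$, where
\[
Z(u)=-\sum_{\substack{0<t<A\\ t\ \mathrm{even}}}\zeta_q(k+t)\frac{u^t}{t!}.
\]
\end{prop}
\begin{proof}
Write $Q(z)W(z)\,dz=R(x)\,dx/x$, so that $R(x)=(x-x^{-1})Q(z)W(z)$. This function vanishes at $0$ and at $\infty$. It therefore has a partial fraction expansion
\[
R(x)=\sum_{j\in J}\sum_{s=1}^Ac_{j,s}\,\psi_s(x/q^j),\qquad \sum_{j\in J}c_{j,1}=0.
\]
Since $R(1/x)=-R(x)$, comparing principal parts in \eqref{eqn:psi} gives $c_{-j,s}=(-1)^{s+1}c_{j,s}$. So $\sum_jc_{j,s}=0$ for even $s$ as well. By \eqref{eqn:psi}, the $m$-th term of $S(Q)$ is $(\theta^{k-1}R)(q^m)$. Hence
\[
S(Q)=\sum_{\substack{3\leq s\leq A\\ s\ \mathrm{odd}}}\sum_{j\in J}c_{j,s}\,\zeta_q(k+s-1)
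-\sum_{j\in J}\sum_{s=1}^Ac_{j,s}\sum_{m=j+1}^N\psi_{k+s-1}(q^{m-j}).
\]
Setting $x=q^je^u$ and using \eqref{eqn:res}, we can rewrite this as
\[
S(Q)=\sum_{j\in J}\Res_{x=q^j}\Bigl(Z\bigl(\log(x/q^j)\bigr)+\sum_{m=j+1}^N\psi_k(q^m/x)\Bigr)Q(z)W(z)\,dz.
\]
The form $QW\,dz$ is invariant under $x\mapsto1/x$. Thus the second sum in $\Psi_j$ contributes at $q^j$ what the first sum in $\Psi_{-j}$ contributes at $q^{-j}$, and the last display equals $\cL_{1,Z}(Q)$.
\end{proof}

\section{Block Hankel determinants}\label{sec:det}

Fix $\delta\geq1$ and even polynomials $g_1,\dots,g_\delta\in\CC[u]$ with zero constant term, independent of $N$ and $q$. Put
\[
\cL_1=\cL_{1,g_1},\qquad \cL_i=\cL_{0,g_i}\quad(2\leq i\leq\delta),
\]
and
\[
c=\delta(A+k)+1,\qquad h=\Bigl\lfloor\frac{AN-c-1}{\delta+1}\Bigr\rfloor,\qquad M=\delta h,\qquad n=M+c.
\]
In particular,
\begin{equation}\label{eqn:room}
h+n\leq AN-1.
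\end{equation}

\begin{defi}
For a set $\cB\subset\{0,\dots,n-1\}$ with $M$ elements, let
\[
\Delta(q)=\Delta_\cB(q)=\det\bigl(\cL_i(z^{l+b})\bigr),
\]
with rows indexed by $1\leq i\leq\delta$, $0\leq l<h$, and columns by $b\in\cB$.
\end{defi}

\begin{lem}\label{lem:int}
Suppose that the $g_i$ have coefficients in a number field $K\subset\CC$ with ring of integers $\cO_K$. Then there is a positive integer $\kappa$, independent of $N$ and $\cB$, such that $\kappa^M\Delta$ belongs to
\[
\mathcal R=\cO_K\bigl[q,\,q^{-1},\,(1-q)^{-1},\dots,(1-q^{2N})^{-1}\bigr].
\]
\end{lem}
\begin{proof}
To compute the residue at $q^j$, put $x=q^j(1+w)$. By \eqref{eqn:factor}, the form $z^{l+b}W\,dz$ lies in $w^{-A}\mathcal R[[w]]\,dw$. Also $2\Psi_j\in\mathcal R[[w]]$. So it suffices to choose an even $\kappa$ such that every $\kappa g_i(\log(1+w))$ has coefficients in $\cO_K$ modulo $w^A$.
\end{proof}

\begin{prop}\label{prop:nonzero}
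Fix $q$ with $0<|q|<1$. Suppose that there is an integer $t_0<2A/(\delta+1)$ such that every non-trivial complex linear combination of $g_2,\dots,g_\delta$ vanishes to order at most $t_0$ at $u=0$. (There is no condition if $\delta=1$.) Then for every large $N$ there is a set $\cB$ with $\Delta_\cB(q)\neq0$.
\end{prop}
\begin{proof}
Suppose not. Then there are polynomials $P_1,\dots,P_\delta\in\CC[z]$ of degree less than $h$, not all zero, such that
\begin{equation}\label{eqn:dep}
\sum_{i=1}^\delta\cL_i(P_iQ)=0\qquad\text{whenever }\deg Q<n.
\end{equation}
Choose a basis $F_1,\dots,F_r$ of the span of the $P_i$ whose members have distinct degrees, and write $P_i=\sum_a\gamma_{ai}F_a$. The matrix $(\gamma_{ai})$ has rank $r$. Put
\[
\lambda_a=\gamma_{a1},\qquad \chi_a=\sum_i\gamma_{ai}g_i,\qquad
Y_{a,j}(x)=\lambda_a\Psi_j(x)+\chi_a\bigl(\log(x/q^j)\bigr).
\]

The function $z$ is a local coordinate at each $q^j$ with $j\in J$. By Hermite interpolation there is $P_0\in\CC[z]$ of degree less than $AN$ such that
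\begin{equation}\label{eqn:pade}
P_0+\sum_{a=1}^rF_aY_{a,j}=O\bigl((x-q^j)^A\bigr)
\end{equation}
for $1\leq j\leq N$. As $Y_{a,-j}(1/x)=Y_{a,j}(x)$, this holds for all $j\in J$. The left side of \eqref{eqn:dep} is then $-2$ times the sum of the finite residues of $P_0QW\,dz$ in the $z$-plane. That sum is non-zero if $P_0\neq0$ and $Q=z^{AN-1-\deg P_0}$. Hence $\deg P_0<AN-n$.

Let $\sigma$ denote the substitution $x\mapsto qx$. Define rational functions of $x$ by
\begin{equation}\label{eqn:U}
U_0=P_0,\qquad U_{t+1}=\sigma U_t+\rho\sum_{a=1}^r\lambda_a\,\sigma^{t+1}F_a.
\end{equation}
Call $j$ \emph{good} if $j,j+1,\dots,j+\delta$ all lie in $J$. There are $2N-2\delta$ good values. Applying $\sigma^t$ to \eqref{eqn:pade} at $j+t$ and using \eqref{eqn:shift}, we get
\begin{equation}\label{eqn:padet}
U_t+\sum_{a=1}^r(\sigma^tF_a)\,Y_{a,j}=O\bigl((x-q^j)^A\bigr)\qquad(j\text{ good},\ 0\leq t\leq r).
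\end{equation}
Consider the two determinants
\[
D_0=\det\bigl(\sigma^tF_1,\dots,\sigma^tF_r\bigr)_{0\leq t<r},\qquad
D_1=\det\bigl(U_t,\sigma^tF_1,\dots,\sigma^tF_r\bigr)_{0\leq t\leq r}.
\]
The Laurent polynomial $D_0$ is not zero, because its leading coefficient is a non-zero multiple of the Vandermonde determinant of the distinct numbers $q^{\deg F_a}$.

By \eqref{eqn:padet}, $D_1$ vanishes to order at least $A$ at $q^j$ for each good $j$. Now we count its poles. The function $\rho$ is regular at $0$ and $\infty$ and has two poles of order $k$. So $D_1$ has at most $2\delta k$ poles in $\CC^\times$, counted with multiplicity. By \eqref{eqn:room}, each $U_t$ has poles of order at most $AN-n$ at $0$ and $\infty$. The poles of $D_1$ at these two points thus have order at most $AN-n+rh\leq AN-c$. Since
\[
2(AN-c)+2\delta k<A(2N-2\delta),
\]
we conclude that $D_1=0$.

Consequently there are $v_a\in\CC(x)$ with
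\begin{equation}\label{eqn:v}
U_t+\sum_{a=1}^rv_a\,\sigma^tF_a=0\qquad(0\leq t\leq r).
\end{equation}
Subtract $\sigma$ of equation $t$ from equation $t+1$. By \eqref{eqn:U} and $D_0\neq0$, this gives $\sigma v_a-v_a=\lambda_a\rho$ for every $a$. For $v\in\CC(x)$, let $\tau(v)$ be the sum over $m\in\ZZ$ of the coefficients of $u^{-k}$ in $v(q^me^u)$. Then $\tau(\sigma v)=\tau(v)$, whereas $\tau(\rho)=-(k-1)!$ by \eqref{eqn:psi}, since $k$ is odd. So every $\lambda_a$ is zero, and every $v_a$ is $\sigma$-invariant, hence constant.

It follows that $P_1=0$ and $r\leq\delta-1$. For $\delta=1$ this is a contradiction. For $\delta\geq2$, subtract \eqref{eqn:v} from \eqref{eqn:padet} and use Cramer's rule to obtain
\[
D_0(x)\,\bigl(\chi_1(\log(x/q^j))-v_1\bigr)=O\bigl((x-q^j)^A\bigr)\qquad(j\text{ good}).
\]
Here $\chi_1$ is a non-trivial combination of $g_2,\dots,g_\delta$ and $\chi_1(0)=0$. So $\chi_1-v_1$ vanishes to order at most $t_0$ at $0$, and $D_0$ has at least $(A-t_0)(2N-2\delta)$ zeros in $\CC^\times$. But it has at most $2rh\leq2AN(\delta-1)/(\delta+1)$ of them. This is impossible for large $N$, because $A-t_0>A(\delta-1)/(\delta+1)$.
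\end{proof}

\section{Estimates via multiple integrals}\label{sec:est}

In this section the $g_i$ have algebraic coefficients, so that $\Delta$ is a rational function of $q$ by Lemma \ref{lem:int}. The estimates are uniform in $\cB$. They involve the constants
\begin{equation}\label{eqn:const}
\sE=\frac23\beta A^2,\qquad
\sG=\frac{A^2}{6\delta(\delta+1)}+\frac{A^3}{3k(\delta+1)^3},\qquad
\sC=\frac{7\delta A^2+14kA+2\delta k^2}{2\pi^2(\delta+1)}.
\end{equation}
We write each residue as an integral over a small circle and apply \eqref{eqn:andreief}. This expresses the determinant as a sum over vectors $(j_1,\dots,j_M)$, where in the corresponding \emph{term} the variable $x_a$ runs over a circle around $q^{j_a}$.

\subsection{Small and large $q$}

Let $T=\max(|q|,|q|^{-1})$, and suppose that $T\geq2$. We use the circles $|x/q^j-1|=1/4$. When $|q|<1$ we also allow $\cL_1$ to be replaced by $S$, which is defined on the relevant polynomials by \eqref{eqn:room}. In that case $j_a>N$ for $a\in I_1$.

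For a given term, put $t_a=|j_a|$. Define $y(t)\in\ZZ^\delta$ by $y_i(t)=\#\{a\in I_i:t_a\leq t\}$, and let $\mathbf h=(h,\dots,h)$.

\begin{lem}\label{lem:term}
Uniformly in $q$ and in the term, the term has absolute value at most $e^{O(N^2)}\,T^{-\sum_{t\geq0}E_t}$, where
\[
E_t=f\bigl(y(t);A\min(t,N)\bigr)-f(\mathbf h;AN)-c\,\bigl(M-|y(t)|\bigr).
\]
\end{lem}
\begin{proof}
On the circle around $q^j$, and for $m\neq j$, the number $|x/q^m|$ is at most $5/8$ or at least $3/2$. Therefore $|x-q^m|\gg\max(|x|,|q^m|)$ for all $m\in\ZZ$, and the kernels are $O(N)$. By \eqref{eqn:factor}, $|z-z(q^i)|\gg T^{\max(|j|,i)}$. Both $|z|$ and $\int|dz|$ are $O(T^{|j|})$.

The $a$-th smallest element of $\cB$ is at most $a-1+c$. The rearrangement inequality then gives
\[
\bigl|\det\bigl(z(x_a)^b\bigr)\bigr|\leq e^{O(N^2)}\,T^{\,\sum_{a<a'}\max(t_a,t_{a'})+c\sum_at_a}.
\]
So the term is at most $e^{O(N^2)}T^{-E}$, with
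\[
E=A\sum_a\sum_{i=1}^N\max(t_a,i)-\sum_{a<a'}\max(t_a,t_{a'})
-\sum_{i=1}^\delta\sum_{\substack{a<a'\\ a,a'\in I_i}}\max(t_a,t_{a'})-(c+1)\sum_at_a.
\]
Write each $t_a$, and each maximum, as the number of integers $t\geq0$ below it. The contribution of a given $t$ is
\[
A\bigl(MN-|y|\min(t,N)\bigr)-\binom M2+\binom{|y|}2-\sum_i\left(\binom h2-\binom{y_i}2\right)-(c+1)(M-|y|),
\]
where $y=y(t)$. By \eqref{eqn:f} this equals $E_t$.
\end{proof}

Since $h=AN/(\delta+1)+O(1)$, completing the square gives
\begin{equation}\label{eqn:fh}
f(\mathbf h;AN)=-\beta A^2N^2+O(1).
\end{equation}

\begin{prop}\label{prop:generic}
Uniformly for $T\geq2$, we have $|\Delta(q)|\leq T^{-\sE N^3+O(N^2)}$.
\end{prop}
\begin{proof}
There are $(2N)^M$ terms, and in each of them $t_a\leq N$ for all $a$. Hence $E_t=0$ for $t\geq N$. For $t<N$, \eqref{eqn:quad1} with $\ell=0$ and \eqref{eqn:fh} give $E_t\geq\beta A^2(N^2-t^2)-O(N)$. Now sum over $t$.
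\end{proof}

\subsection{The special value $q=1/p$}

\begin{prop}\label{prop:small}
Let $q$ be as in \eqref{eqn:base}, and suppose that $Z=g_1+\xi_2g_2+\cdots+\xi_\delta g_\delta$ with $\xi_i\in\CC$. Then
\[
|\Delta(q)|\leq|p|^{-(\sE+\sG)N^3+O(N^2)}.
\]
\end{prop}
\begin{proof}
By Proposition \ref{prop:series} we have $S=\cL_1+\sum_{i\geq2}\xi_i\cL_i$ on the polynomials $z^{l+b}$. Row operations therefore replace $\cL_1$ by $S$ without changing $\Delta(q)$. The integrals defining $S(z^{l+b})$ converge absolutely by \eqref{eqn:room}, so \eqref{eqn:andreief} applies.

Suppose that in some term $r$ variables from $I_1$ run around the same point $q^m$, where $m>N$. The integrand has a pole of order at most $k$ in each of them. As a function of these variables, the product of the determinant and the Vandermonde factor in \eqref{eqn:andreief} vanishes to total order at least $r(r-1)$ at $(q^m,\dots,q^m)$. The term is thus zero if $r(r-1)>r(k-1)$. So we need only consider terms with at most $k$ variables from $I_1$ on each circle.

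For $t<N$ we have $y_1(t)=0$. By \eqref{eqn:quad2} and \eqref{eqn:fh},
\[
\sum_{t<N}E_t\geq\Bigl(\beta-\frac{\delta-1}{6\delta}\Bigr)A^2N^3-O(N^2)
=\Bigl(\sE+\frac{A^2}{6\delta(\delta+1)}\Bigr)N^3-O(N^2).
\]
For $t\geq N$ we have $y_i(t)=h$ when $i\geq2$. Put $m_t=h-y_1(t)$. Then, by \eqref{eqn:room},
\[
E_t=m_t^2+m_t\bigl(AN-(\delta+1)h-c\bigr)\geq m_t^2+m_t.
\]
Since $m_t\geq\max(0,\,h-k(t-N))$, it follows that
\[
\sum_{t\geq N}E_t\geq\frac{h^3}{3k}+\sum_{a\in I_1}(t_a-N).
\]
Apply Lemma \ref{lem:term} and sum over all terms. There are at most $(2N)^M$ choices for the $j_a$ with $a\notin I_1$. The sum over each remaining $j_a$ contributes a factor $\sum_{i\geq1}|p|^{-i}\leq1$.
\end{proof}

\subsection{Roots of unity}

Let $e_d$ be the least non-negative integer such that $\Phi_d^{e_d}\Delta$ is regular at the primitive $d$-th roots of unity. By Lemma \ref{lem:int}, $e_d=0$ for $d>2N$.

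\begin{prop}\label{prop:roots}
We have
\[
\sum_de_d=O(N^2\log N),\qquad \sum_d\varphi(d)e_d\leq\bigl(2\sE+\sC+o(1)\bigr)N^3.
\]
\end{prop}
\begin{proof}
Fix $d\leq2N$ and a primitive $d$-th root of unity $\omega$. Divide $\{1,\dots,N\}$ into classes under the relation $i\equiv\pm j\pmod d$. Call a class \emph{exceptional} if its elements satisfy $2j\equiv0\pmod d$. There are at most two of these, each with $O(N/d)$ elements. Call any other class \emph{single} if it has one element and \emph{multiple} if it has more.

Keep $N$ fixed and let $\varepsilon=|q-\omega|$ tend to $0$. In estimates involving $\varepsilon$, the constants may depend on $N$. If $|j|$ lies in a single class, then $q^j$ is the only point $q^m$ with $|m|\leq N$ that tends to $\omega^j$. We then use a small fixed circle around $\omega^j$, on which $W$ and the kernels stay bounded.

For all other $j\in J$ we use the circle of radius $\varepsilon/2$ around $q^j$. This is allowed, since $|q^m-q^j|\sim|m-j|\varepsilon$ when $m\equiv j\pmod d$ and $m\neq j$. Suppose that the class of $|j|$ has $\nu$ elements. The number of $m\in J$ with $m\equiv j\pmod d$ is $\nu$ for a multiple class and $2\nu$ for an exceptional one. Put $\alpha=A\nu$ or $\alpha=2A\nu$ accordingly. On the circle we have
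\[
W=O(\varepsilon^{-\alpha}),\qquad \int|dz|=O(\varepsilon).
\]
The kernel of $\cL_1$ is $O(\varepsilon^{-k})$, and the other kernels are bounded.

If $|j_a|$ and $|j_{a'}|$ lie in the same multiple or exceptional class, then $z(x_a)-z(x_{a'})=O(\varepsilon)$. Also, $\det(z(x_a)^b)$ is the product of $\prod_{a<a'}(z(x_a)-z(x_{a'}))$ and a polynomial in the bounded quantities $z(x_a)$. Given a term and such a class, let $r_i$ be the number of $a\in I_i$ with $|j_a|$ in the class. By \eqref{eqn:f}, the term is bounded by a constant times the product, over these classes, of
\[
\varepsilon^{\,f(r;\alpha)-kr_1}.
\]
Thus $e_d$ is at most the maximum, over all terms, of the sum of $kr_1-f(r;\alpha)$ over these classes, or is $0$ if that maximum is negative.

By \eqref{eqn:quad1}, the exceptional classes contribute $O(N^2/d^2)$, with a constant independent of $N$. Let $w_d$ be the number of ordered pairs $i\neq j$ in $\{1,\dots,N\}$ with $d\mid i-j$ or $d\mid i+j$. The sum of $\nu(\nu-1)$ over the multiple classes is at most $w_d$.

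For $d\leq N$, use \eqref{eqn:quad1} with $\ell=0$, together with $\sum r_1\leq h$ and $\sum\nu\leq N$. This gives
\[
e_d\leq\beta A^2w_d+\beta A^2N+kh+O(N^2/d^2).
\]
For $N<d\leq2N$, every multiple class has the form $\{j,d-j\}$, and there are at most $(2N-d+1)/2$ of them. Now \eqref{eqn:quad1} with $\ell=k$ and $\alpha=2A$ gives
\[
e_d\leq\beta A^2w_d+(2N-d+1)\Bigl(\beta A^2+\frac{4kA+\delta k^2}{4(\delta+1)}\Bigr)+O(1).
\]
As $w_d=O(N^2/d)$, we have $e_d=O(N^2/d)$ in both cases, which proves the first assertion.

For the second, the identity $\sum_{d\mid m}\varphi(d)=m$ yields
\[
\sum_d\varphi(d)w_d\leq\sum_{i\neq j}\bigl(|i-j|+i+j\bigr)=\frac43N^3+O(N^2).
\]
By \eqref{eqn:mertens}, the quantity $N^{-3}\sum_d\varphi(d)e_d$ is therefore at most
\[
\frac43\beta A^2+\frac3{\pi^2}\Bigl(\beta A^2+\frac{kA}{\delta+1}\Bigr)
+\frac4{\pi^2}\Bigl(\beta A^2+\frac{4kA+\delta k^2}{4(\delta+1)}\Bigr)+o(1)=2\sE+\sC+o(1).\qedhere
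\]
\end{proof}

\section{Irrationality and linear independence}\label{sec:main}

All $q$-zeta values in this section are taken at a point $q=1/p$ as in \eqref{eqn:base}. The three theorems are specializations of one inequality.

\begin{prop}\label{prop:master}
Let $k\geq1$ be odd, let $A\geq3$ be an integer, and let $K\subset\CC$ be a number field. Let $V$ be the $K$-vector space spanned by $1$ and the numbers $\zeta_q(k+t)$ with $t$ even and $0<t<A$, and put $\delta=\dim_KV$. Suppose that $V$ is already spanned by $1$ and those of these numbers with $t<2A/(\delta+1)$. Then, with the notation \eqref{eqn:const},
\[
[K:\QQ]\cdot\sC\geq\sG.
\]
\end{prop}
\begin{proof}
Choose a basis $1,\xi_2,\dots,\xi_\delta$ of $V$, and write $Z=g_1+\xi_2g_2+\cdots+\xi_\delta g_\delta$ with $g_i\in K[u]$. The $g_i$ are even and have zero constant term. By hypothesis, the coefficients of $u^t$ in $g_2,\dots,g_\delta$ with $t<2A/(\delta+1)$ form a matrix of rank $\delta-1$. So Proposition \ref{prop:nonzero} applies, and for each large $N$ we may choose $\cB$ with $\Delta(1/p)\neq0$.

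Regard $q$ as a variable again, keeping the $g_i$ fixed, and put
\[
P(q)=\kappa^M\Delta(q)\prod_{d\leq2N}\Phi_d(q)^{e_d}.
\]
By Lemma \ref{lem:int} and the definition of $e_d$, this is a Laurent polynomial. It is also the quotient of an element of $\cO_K[q,q^{-1}]$ by a monic polynomial with integer coefficients. Hence $P\in\cO_K[q,q^{-1}]$.

Let $L$ be the largest exponent of $q$ in $P$. Letting $q\to\infty$ in Proposition \ref{prop:generic} and using Proposition \ref{prop:roots}, we find
\[
L\leq\bigl(\sE+\sC+o(1)\bigr)N^3.
\]
The number $\eta=p^LP(1/p)$ is a non-zero element of $\cO_K$. By \eqref{eqn:cyc} and Proposition \ref{prop:roots},
\[
\kappa^M\prod_d|\Phi_d(1/p)|^{e_d}\leq e^{O(N^2\log N)}.
\]
So Proposition \ref{prop:small} gives
\[
|\eta|\leq|p|^{(\sC-\sG+o(1))N^3}.
\]
Any other embedding $\iota$ of $K$ into $\CC$ takes $\Delta$ to the determinant built from the polynomials $\iota(g_i)$. Proposition \ref{prop:generic} applies to that determinant, and gives
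\[
|\iota(\eta)|\leq|p|^{(\sC+o(1))N^3}.
\]
The norm of $\eta$ is a non-zero integer. Multiplying these bounds and letting $N\to\infty$ proves the claim.
\end{proof}

\subsection{Irrationality with $\delta=1$}

If all the values in question lie in $K$, then $\delta=1$ and the spanning hypothesis holds trivially. Proposition \ref{prop:master} becomes
\begin{equation}\label{eqn:one}
[K:\QQ]\geq\frac{\pi^2a^2(a+2)}{42a(a+2)+12},\qquad a=\frac Ak.
\end{equation}

\begin{thm}\label{thm:window}
Let $1/q\in\ZZ\setminus\{0,\pm1\}$. For every odd $k\geq1$ there is an odd $s$ with $k<s<16k/3$ such that $\zeta_q(s)$ is irrational. In particular, at least one of
\[
\zeta_q(5),\ \zeta_q(7),\ \zeta_q(9),\ \zeta_q(11),\ \zeta_q(13),\ \zeta_q(15)
\]
is irrational.
\end{thm}
\begin{proof}
Take $A=\lceil13k/3\rceil$, so that $k+t<16k/3$ for every integer $t<A$. If all the values were rational, \eqref{eqn:one} with $K=\QQ$ would give $a(a+2)(\pi^2a-42)\leq12$. But $a\geq13/3$ and $13\pi^2/3>42.76$, so the left side exceeds $\frac{13}3\cdot\frac{19}3\cdot0.76>20$. The last assertion is the case $k=3$.
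\end{proof}

\begin{thm}\label{thm:degree}
Let $1/q\in\ZZ\setminus\{0,\pm1\}$. For every odd $s\geq3$,
\[
[\QQ(\zeta_q(3),\zeta_q(5),\dots,\zeta_q(s)):\QQ]>\frac{\pi^2}{42}\,s,
\]
where the degree may be infinite. In particular, no quadratic field contains all of $\zeta_q(3),\zeta_q(5),\zeta_q(7),\zeta_q(9)$.
\end{thm}
\begin{proof}
If the degree is finite, apply \eqref{eqn:one} with $k=1$ and $A=s+1$. The right side is
\[
\frac{\pi^2}{42}\Bigl(A-\frac{2A}{7A(A+2)+2}\Bigr)>\frac{\pi^2}{42}(A-1).
\]
For $s=9$ the bound exceeds $2$.
\end{proof}

\subsection{Linear independence with $\delta=2$ and $\delta=3$}

\begin{thm}\label{thm:dim}
Let $1/q\in\ZZ\setminus\{0,\pm1\}$. Then $d_q(5)\geq2$, $d_q(17)\geq3$ and $d_q(49)\geq4$.
\end{thm}
\begin{proof}
The first inequality is Theorem \ref{thm:window} with $k=1$. For the other two we use Proposition \ref{prop:master} with $K=\QQ$ and $k=1$.

Suppose that $d_q(17)=2$, and take $A=18$, so that $\delta=2$. Since $d_q(5)\geq2$, the space $V$ is spanned by $1$ and the values with $t\leq4$, and $4<2A/3$. However,
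\[
\sG=9+72=81,\qquad \sC=\frac{4792}{6\pi^2}<80.93,
\]
which contradicts the proposition.

Suppose that $d_q(49)=3$, and take $A=50$, so that $\delta=3$. Since $d_q(17)\geq3$, the space $V$ is spanned by $1$ and the values with $t\leq16$, and $16<2A/4$. This time
\[
\sG=\frac{2500}{72}+\frac{125000}{192}>685,\qquad \sC=\frac{53206}{8\pi^2}<674,
\]
which is again a contradiction.
\end{proof}

\begin{rem}
Removing $\zeta_q(15)$ from the list in Theorem \ref{thm:window} would require $k=3$ and $A\leq12$. For $A=12$ and $\delta=1$ we have $\sG=36$ and $\sC=38.75\ldots$, and smaller $A$ give a smaller ratio $\sG/\sC$. Our estimates therefore do not give a shorter list, and in particular they leave the irrationality of $\zeta_q(5)$ undecided.
\end{rem}

\end{document}
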